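\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\newtheorem{corollary}[theorem]{\indent\sc Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\indent\sc Definition}
\newtheorem{remark}[theorem]{\indent\sc Remark}
\newtheorem{problem}[theorem]{\indent\sc Problem}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ii}{\mathrm i}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\RH}{\mathrm{RH}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
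\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Irreducibility of coupled Painlev\'e VI systems]{Irreducibility and folding of the coupled Painlev\'e VI systems with affine Weyl group symmetry of type $D_{2n+2}^{(1)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{34M55, 34M56, 34M15, 12H05, 39A06}

\begin{abstract}
We study Sasano's coupled Painlev\'e VI system of type $D_{2n+2}^{(1)}$ for every $n$ and every value of its parameters. Each solution is obtained by algebraic operations and linear differential equations, either from the rational functions or from an irreducible solution of a system of type $D_{2k+2}^{(1)}$ with $k\le n$. Away from the reflection hyperplanes of the affine Weyl group no linear equation is needed. There the only reductions of a transcendental solution come from a series of folding transformations, one in each degree $m$, which change the independent variable by a Chebyshev polynomial. Over any differential field such a solution has transcendence degree $0$ or $2\lfloor n/m\rfloor$. We find the parameters at which the foldings occur, and prove that the system is strongly minimal at all other parameters off the reflection hyperplanes.
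\end{abstract}

\maketitle

\section{Introduction}

Painlev\'e introduced his equations in order to define new functions. That they do so was proved much later, first for $P_I$ by Nishioka \cite{N} and Umemura \cite{U}. Watanabe \cite{W} treated $P_{VI}$ for all values of the parameters. A solution is new unless it is algebraic or comes from a Riccati equation, and the latter happens only on the reflection hyperplanes of $W(D_4^{(1)})$. In higher order there is one more possibility to consider, because a solution might be expressed through transcendents of lower order.

Sasano \cite{S1,S2} found a Hamiltonian system of order $2n$ with affine Weyl group symmetry of type $D_{2n+2}^{(1)}$, namely
\begin{equation}\label{sys}
\frac{dq_i}{dt}=\frac{\partial H}{\partial p_i},\qquad \frac{dp_i}{dt}=-\frac{\partial H}{\partial q_i}\qquad(i=1,\dots,n),
\end{equation}
\[
t(t-1)H=\sum_{i=1}^nH_i+\sum_{i<j}2(q_i-t)p_iq_j\{(q_j-1)p_j+\alpha_{2j}\}.
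\]
Here $\alpha_0+\alpha_1+2(\alpha_2+\dots+\alpha_{2n})+\alpha_{2n+1}+\alpha_{2n+2}=1$, and
\begin{align*}
H_i={}&q_i(q_i-1)(q_i-t)p_i^2+\alpha_{2i}(\alpha_{2i}+\beta_{i1})q_i\\
&-\{(\beta_{i0}-1)q_i(q_i-1)+\beta_{i3}q_i(q_i-t)+\beta_{i4}(q_i-1)(q_i-t)\}p_i,
\end{align*}
\begin{align*}
\beta_{i0}&=\alpha_0+\sum_{j=1}^{i-1}\alpha_{2j+1},&
\beta_{i1}&=\alpha_1+\sum_{j=1}^{i-1}(2\alpha_{2j}+\alpha_{2j+1}),\\
\beta_{i4}&=\alpha_{2n+2}+\sum_{j=i}^{n-1}\alpha_{2j+1},&
\beta_{i3}&=\alpha_{2n+1}+\sum_{j=i}^{n-1}(\alpha_{2j+1}+2\alpha_{2j+2}).
\end{align*}
For $n=1$ this is $P_{VI}$. For $n=2$ it is the system of \cite{S2}, one of the four source equations in dimension four \cite{KNS}. It arises from a Drinfeld--Sokolov hierarchy \cite{FS} and from a Schlesinger system \cite{FISS}.

Much less is known about its solutions. The paper \cite{S2} lists seven invariant divisors and reports an unsuccessful search for first integrals. For some degenerate Sasano systems there are results on rational solutions \cite{Mat} and on non-integrability \cite{St}. We know of no published irreducibility theorem for \eqref{sys} with $n\ge2$.

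\begin{problem}
For every $n$ and every value of the parameters, decide which solutions of \eqref{sys} are new functions of order $2n$, and describe the other transcendental solutions.
\end{problem}

We solve this problem. The answer involves folding transformations of every degree. Foldings were classified for the Painlev\'e equations by Tsuda, Okamoto and Sakai \cite{TOS}, and analogues for matrix Painlev\'e systems appear in \cite{BGS}. We do not classify the algebraic solutions.

The proof uses a symmetric $2\times2$ linear difference equation. A Lax pair of this kind for $P_{VI}$ is due to Ormerod and Rains \cite{OR}. Ours has the shape of Sklyanin's double-row matrix \cite{Sk}. Its monodromy is Birkhoff's connection matrix \cite{Bi,Bo}, and we modify difference equations as in \cite{AB}. The use of nonlinear monodromy to prove irreducibility goes back to Cantat and Loray \cite{CL}, and the passage from a Dehn twist to a flow is Goldman's idea \cite{G}.

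The results are stated in Section 2. Sections 3 and 4 introduce the difference equation and its connection matrix. Section 5 analyzes invariant subvarieties, Section 6 constructs the foldings, and Section 7 completes the proofs. Two analytic lemmas are proved in the Appendix.

\section{Motivation and main results}

Put $N=2n+2$ and define the \emph{exponents} $\theta=(\theta_1,\dots,\theta_N)$ by
\[
\alpha_0=1-\theta_1-\theta_2,\qquad \alpha_j=\theta_j-\theta_{j+1}\quad(1\le j<N),\qquad \alpha_N=\theta_{N-1}+\theta_N .
\]
The reflection hyperplanes, or \emph{mirrors}, are given by $\theta_j\pm\theta_l\in\Z$ with $j\ne l$.

\medskip
{\bf Notation.} Let $\cK_0$ be the algebraic closure of $\Q(\theta,t)$. A \emph{differential field} is a field of germs of meromorphic functions of $t$ which contains $\cK_0$ and is closed under $d/dt$. It need not contain $\C$. By Seidenberg's theorem \cite{Se}, every finitely generated abstract differential extension of $\Q(\theta,t)$ embeds in such a field.

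Each statement below involves only countably many functions. In the proofs we therefore take the fields to be countable and move the base point freely. At a general base point, all functions in question and all functions algebraic over them are holomorphic, and evaluation is a field embedding.

\begin{definition}
Let $x=(q_i,p_i)$ be a solution of \eqref{sys}.

(1) $x$ is \emph{linear over} $\cK$ if it lies in a field obtained from $\cK$ by finitely many algebraic extensions and adjunctions of solutions of linear differential equations.

(2) $x$ is \emph{irreducible} if its transcendence degree is $2n$ over $\cK_0$, and is $0$ or $2n$ over every differential field.
\end{definition}

This is the analogue in order $2n$ of the notion used in \cite{N,U}. An irreducible solution keeps transcendence degree $2n$ over any tower of differential fields whose steps have transcendence degree less than $2n$. So it cannot be reached by solving equations of lower order. Adjoining constants one at a time, we also see that its transcendence degree over $\C(t)$ is $2n$.

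Two sources of reducible solutions are visible in \cite{S2}. On the mirrors there are invariant divisors. At the parameters fixed by the diagram automorphism $\pi_2$, the fixed points of $\pi_2$ form an invariant surface. The second phenomenon turns out to be the first of an infinite series, and there are no further ones. Let $T_m$ be the Chebyshev polynomial, $T_m(\cosh\tau)=\cosh m\tau$.

\begin{theorem}\label{A}
Let $x$ be any solution of \eqref{sys}, with arbitrary parameters. Then one of the following holds.

{\rm(a)} $x$ is linear over $\cK_0$.

{\rm(b)} There are integers $m,k\ge1$ with $mk\le n$, and an irreducible solution $\tilde x$ of a system of type $D_{2k+2}^{(1)}$ in a variable $\tilde t$ with
\[
2t-1=\pm T_m(2\tilde t-1),
\]
such that $\tilde x$ is algebraic over $\cK_0(x)$ and $x$ is linear over $\cK_0(\tilde x)$.
\end{theorem}

The integers $m$ and $k$ are read off from the connection matrix of $x$. Next, put
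\[
\cE=\{\pm\theta_j+l\mid 1\le j\le N,\ l\in\Z\}\setminus\tfrac12\Z,
\]
and consider the following condition, which always holds for $m=1$:
\[
(\mathrm F_m)\qquad\qquad \cE+\tfrac1m=\cE\quad\text{and}\quad \cE\cap\tfrac1{2m}\Z=\emptyset .
\]

\begin{theorem}\label{B}
Suppose that $\theta$ lies on no mirror, and let $x$ be a solution which is not algebraic over $\cK_0$. Then {\rm(b)} holds with $x$ algebraic over $\cK_0(\tilde x)$. Moreover $k=\lfloor n/m\rfloor$, and $\theta$ satisfies $(\mathrm F_m)$. In particular the transcendence degree of $x$ over any differential field is $0$ or $2\lfloor n/m\rfloor$.
\end{theorem}

\begin{theorem}\label{C}
Suppose that $\theta$ lies on no mirror and satisfies $(\mathrm F_m)$, where $2\le m\le n$. After permuting the $\theta_j$, changing their signs and adding integers to them, the system \eqref{sys} has a solution of transcendence degree exactly $2\lfloor n/m\rfloor$ over $\C(t)$.
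\end{theorem}

The changes of $\theta$ allowed here come from the extended affine Weyl group. Up to this symmetry, Theorem \ref{B} is therefore sharp.

\begin{corollary}\label{D}
Suppose that $\theta$ lies on no mirror.

{\rm(1)} A solution whose initial values at $t_0$ are algebraically independent over $\Q(\theta,t_0)$ is irreducible. The system has no invariant divisor over any differential field, and no nonconstant rational first integral.

{\rm(2)} If $(\mathrm F_m)$ fails for $2\le m\le n$, then every solution is algebraic or irreducible. Over any differential field, every proper invariant subvariety is finite; that is, the system is strongly minimal.
\end{corollary}

\begin{remark}
For the system of type $D_6^{(1)}$ the only condition is $(\mathrm F_2)$. Up to order, signs and integers it says that
\[
\theta=(a,\tfrac12-a,\,b,\tfrac12-b,\,c,\tfrac12-c),
\]
and these are the parameters fixed by $\pi_2$. In general, a system of type $D_{2k+2}^{(1)}$ with generic exponents $\tilde\theta_j$ is folded into a system of type $D_{m(2k+2)}^{(1)}$ with exponents $(\tilde\theta_j+l)/m$, $0\le l<m$, up to the same changes. For example, the generic $P_{VI}$ transcendent solves a system of type $D_{4m}^{(1)}$ for every $m$.
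\end{remark}

\section{A symmetric difference equation}

Let
\[
R_i=\begin{pmatrix}q_ip_i+\frac{\alpha_{2i}}2&-q_i(q_ip_i+\alpha_{2i})\\ p_i&-q_ip_i-\frac{\alpha_{2i}}2\end{pmatrix},\quad
\mathbf u=\begin{pmatrix}-1&0\\-2&1\end{pmatrix},\quad
\mathbf v=\begin{pmatrix}1&-2t\\0&-1\end{pmatrix},
\]
and $\mathbf w=\frac12[\mathbf v,\mathbf u]$. Then $R_i^2=\alpha_{2i}^2/4$. The half-traces of $\mathbf uR_i$, $\mathbf vR_i$, $\mathbf wR_i$ are
\begin{gather*}
u_i=q_i(q_i-1)p_i+\alpha_{2i}(q_i-\tfrac12),\qquad v_i=(q_i-t)p_i+\tfrac12\alpha_{2i},\\
w_i=-(q_i^2-2tq_i+t)p_i-\alpha_{2i}(q_i-t).
\end{gather*}
Put $e_i=\frac12(\theta_{2i}+\theta_{2i+1})=\frac12(\alpha_{2i}+\beta_{i3}+\beta_{i4})$. Modulo functions of $t$,
\[
H_i\equiv u_iv_i+\tfrac12(1-\beta_{i0}+\beta_{i1})u_i+\tfrac12(\beta_{i4}-\beta_{i3})v_i+e_iw_i .
\]
The coupling term is $2(v_i-\frac12\alpha_{2i})(u_j+\frac12\alpha_{2j})$. Hence
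\[
t(t-1)H\equiv\sum_iu_iv_i+2\sum_{i<j}v_iu_j+\sum_i(\theta_1u_i+\theta_Nv_i+e_iw_i).
\]
Note that a Hamiltonian $\frac12\tr(WR_i)$ moves $R_i$ with velocity $\frac12[W,R_i]$.

Set $2t-1=\cosh\tau$ and write $'=d/d\tau$, so that $2t(t-1)\,d/dt=\sinh\tau\,d/d\tau$. Let $\sigma_1=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $\sigma_3=\diag(1,-1)$. We have $\mathbf u^2=\mathbf v^2=1$ and $\mathbf{uv}+\mathbf{vu}=2\cosh\tau$. So there is $P\in SL_2(\cK_0)$ with
\[
P^{-1}\mathbf uP=\sigma_1,\qquad P^{-1}\mathbf vP=e^{\tau\sigma_3}\sigma_1,\qquad P^{-1}\mathbf wP=\sinh\tau\,\sigma_3 .
\]
From $\mathbf u'=0$ and $\sinh\tau\,\mathbf v'=\mathbf{wv}-\mathbf w$ we get $P^{-1}P'=\sigma_1/(2\sinh\tau)$. From now on $\mathbf u,\mathbf v,R_i$ denote the conjugated matrices. The system \eqref{sys} gives
\begin{equation}\label{spin}
R_i'=\bigl[\tfrac12(C_{i-1}+C_i)+e_i\sigma_3,\ R_i\bigr],
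\end{equation}
where, for $0\le i\le n$,
\begin{equation}\label{Ci}
\sinh\tau\;C_i=\Bigl(\theta_N+2\sum_{j>i}u_j\Bigr)\mathbf v+\Bigl(\theta_1-\tfrac12+2\sum_{j\le i}v_j\Bigr)\mathbf u .
\end{equation}
By a solution $R$ of \eqref{spin} we mean traceless matrices with $R_i^2=\alpha_{2i}^2/4$. We allow $n=0$ in Sections 3--6. Introduce a variable $z$ and put
\[
L_i=z-e_i-R_i,\quad \hat L_i=z+e_i-R_i,\quad M=z\mathbf u-\theta_N,\quad K=(z+\tfrac12)\mathbf v+\tfrac12-\theta_1 .
\]

\begin{proposition}\label{lax}
The equation \eqref{spin} holds if and only if there are off-diagonal matrices $C_i$ such that $B_i(z)=z\sigma_3+C_i$ satisfy
\begin{gather*}
L_i'=B_{i-1}(z)L_i-L_iB_i(z),\qquad M'=B_n(z)M-MB_n(-z),\\
K'=B_0(-z)K-KB_0(z+1).
\end{gather*}
The $C_i$ are then given by \eqref{Ci}.
\end{proposition}

\begin{proof}
The coefficient of $z$ in the first identity says that
\[
C_{i-1}-C_i=[\sigma_3,R_i]=2(u_i\mathbf v-v_i\mathbf u)/\sinh\tau .
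\]
The other two identities say that $[C_n,\mathbf u]=2\theta_N\sigma_3$ and $[C_0,\mathbf v]=(1-2\theta_1)\sigma_3$. As $\mathbf u,\mathbf v$ span the off-diagonal matrices, these conditions are equivalent to \eqref{Ci}. Since $[\sigma_3,R_i]$ anticommutes with $R_i$, the constant term of the first identity is \eqref{spin}.
\end{proof}

Let $W^*$ denote the adjugate of $W$, and let $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, so that $W^TJ=JW^*$. We have
\begin{equation}\label{sym}
L_i(-z)^*=-\hat L_i(z),\qquad M(-z)^*=M(z),\qquad K(-z-1)^*=K(z).
\end{equation}
The matrix $U=L_1\cdots L_nM\hat L_n\cdots\hat L_1$ therefore satisfies
\begin{equation}\label{U}
U(-z)^*=U(z),\qquad U=z^{2n+1}\mathbf u-\nu z^{2n}+\cdots,
\end{equation}
where $\nu=\theta_N+2\sum u_j$.

Let $\cA$ be the set of all pairs $(U,\theta_1)$, where $U$ is a polynomial matrix satisfying \eqref{U}. The even coefficients of $U$ are scalar and the odd ones are traceless, so $\cA$ is an affine space of dimension $4n+2$. The equation
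\begin{equation}\label{flow}
U'=B(z)U-UB(-z),\qquad B=z\sigma_3+\frac{\nu\mathbf v+(\theta_1-\frac12)\mathbf u}{\sinh\tau},
\end{equation}
is a polynomial differential system on $\cA$ which preserves $\theta_1$ and $\det U$. By Proposition \ref{lax}, each solution of \eqref{spin} gives a solution of \eqref{flow}. We say that a point of $\cA$ \emph{has exponents} $\theta$ if $\det U=-\prod_{j\ge2}(z^2-\theta_j^2)$.

Put $A=UK$. Then $A'=B(z)A-AB(z+1)$, and our difference equation is
\begin{equation}\label{diff}
Y(z)=A(z)Y(z+1).
\end{equation}
The matrix $\hat A=A/\{z^{2n+1}(z+\frac12)\}$ equals $\Lambda=e^{-\tau\sigma_3}$ at $z=\infty$, and its coefficient of $z^{-1}$ is off-diagonal.

\section{The connection matrix}

Write $\ii=\sqrt{-1}$ and put
\begin{gather*}
X=e^{-2\pi\ii z},\qquad E=\diag(e^{\tau z},\ii e^{-\tau z}),\qquad \Sigma_j=\{j\pi<\im\tau<(j+1)\pi\},\\
\gamma(z)=\Gamma(z)^{-2n-1}\Gamma(z+\tfrac12)^{-1},\qquad g=(X-X^{-1})(X-2+X^{-1})^n .
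\end{gather*}
A bar denotes the substitution $X\mapsto X^{-1}$. The \emph{right sector} is $|\arg z|\le\frac\pi2+\delta$, with $|z|$ large and $\delta>0$ small. The \emph{left sector} is its negative. We always choose the base point $\tau_0$ in $\Sigma_0$. The next two lemmas are proved in the Appendix.

\begin{lemma}\label{can}
{\rm(1)} For $\tau\in\Sigma_j$ and each point of $\cA$, the equation \eqref{diff} has a unique solution with $Y=\gamma\,(1+O(1/z))E$ in the right sector. It is entire in $z$ and holomorphic in the data, and the estimate is locally uniform.

{\rm(2)} Along a solution of \eqref{flow} we have $Y'=BY$.

{\rm(3)} $Y$ continues analytically across the line $\im\tau=\pi j$ at every $\tau\ne\pi\ii j$. The solutions coming from the two sides differ by a right factor
\[
\begin{pmatrix}1&*X^j\\0&1\end{pmatrix}\ \text{ if }\re\tau<0,\qquad
\begin{pmatrix}1&0\\ *X^{-j}&1\end{pmatrix}\ \text{ if }\re\tau>0,
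\]
where $*$ is independent of $z$.
\end{lemma}

\begin{lemma}\label{cont}
Each solution of \eqref{flow} continues holomorphically along all paths in the universal cover of $\C\setminus\pi\ii\Z$ that avoid a certain discrete set.
\end{lemma}

By the reflection formula there is a constant $\kappa$ with $\kappa(z+\frac12)\gamma(-z)\gamma(z+1)=g$. The \emph{connection matrix} is
\begin{equation}\label{S}
S(z)=\kappa\,Y(-z)^TJK(z)Y(z+1).
\end{equation}
Let $\cB_j$ be the affine space, of dimension $4n+2$, of matrices of Laurent polynomials
\[
S=\begin{pmatrix}a&b\\-\bar b&d\end{pmatrix},\qquad \bar a=-a,\quad\bar d=-d,\quad b\in\langle X^{j-n},\dots,X^{j+n+1}\rangle,
\]
where $a$ and $d$ have leading term $X^{n+1}$. For $0\le i\le n$ put
\begin{gather*}
\Delta_i=\prod_{j\le2i+1}\frac1{\Gamma(z+\theta_j)\Gamma(z+1-\theta_j)}\prod_{j>2i+1}\frac1{\Gamma(z+\theta_j)\Gamma(z-\theta_j)},\\
F=\prod_{j=1}^N(X+X^{-1}-2\cos2\pi\theta_j).
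\end{gather*}

\begin{proposition}\label{conn}
For $\tau\in\Sigma_j$ we have $S\in\cB_j$, and $S$ is constant along solutions of \eqref{flow} inside $\Sigma_j$. If the exponents are $\theta$, then $\det Y=\ii\Delta_0$ and $\det S=F$.
\end{proposition}

\begin{proof}
By \eqref{sym}, \eqref{U} and \eqref{diff},
\[
Y(-z-1)^TJ=Y(-z)^TJK(z)U(z+1).
\]
Hence $S(z+1)=S(z)$. Transposing \eqref{S} gives $S(-z-1)^T=-S(z)$. We have $J\mathbf vE(z+1)=\sigma_3E(z)$ and $E(-z)\sigma_3=E(z)^{-1}$. So $S=gE^{-1}(1+O(1/z))E$ at both ends of a period strip. There $|e^{-2\tau z}|\asymp|X|^{\im\tau/\pi}$, and therefore $S\in\cB_j$.

The equations for $Y'$ and $K'$ give $S'=0$. The quotient $\det Y/\ii\Delta_0$ is periodic and tends to $1$ as $\re z\to+\infty$, so it equals $1$. The reflection formula now gives $\det S=F$.
\end{proof}

We obtain a holomorphic map $\RH:\cA\to\cB_0$ at $\tau=\tau_0$. By periodicity,
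\begin{equation}\label{left}
SY^{-1}=\kappa\,Y(1-z)^TJK(z-1).
\end{equation}
Call a meromorphic matrix $\Upsilon$ \emph{normalized for} $S$ if
\begin{align*}
\Upsilon&=\gamma\,(1+O(1/z))E&&\text{in the right sector},\\
S\Upsilon^{-1}&=(g/\gamma)\,E^{-1}(1+O(1/z))&&\text{in the left sector}.
\end{align*}
By \eqref{left}, $Y$ is normalized for $S$. The two sectors cover a neighborhood of infinity. So two matrices normalized for $S$ differ by a rational left factor equal to $1$ at $\infty$.

Let $\cO$ be the sheaf of holomorphic functions of $z$. The \emph{lattice} of $\Upsilon$ is the sheaf $\cO^2\Upsilon$ spanned by its rows. By Liouville's theorem, \emph{a matrix normalized for $S$ is determined by its lattice.}

If $U$ comes from matrices $R_i$, put $Y_i=L_i^{-1}\cdots L_1^{-1}Y$, with $Y_0=Y$. By \eqref{diff} and \eqref{left}, $Y_i$ and $SY_i^{-1}$ are entire. Also $\det Y_i=\ii\Delta_i$, and $z^iY_i$ is normalized for $S$. Along a solution we have $Y_i'=B_iY_i$, so the lattice of $Y_i$ is independent of $\tau$.

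Let $\epsilon=1$ if $\theta_N=0$, and $\epsilon=0$ otherwise. Let $\epsilon'=1$ if $\theta_1=\frac12$, and $\epsilon'=0$ otherwise. Put
\[
s=(\sin\pi z)^{\epsilon}(\cos\pi z)^{\epsilon'},\qquad \chi=\Gamma(z)^{-\epsilon}\Gamma(z+\tfrac12)^{-\epsilon'} .
\]
We call $S\in\cB_0$ \emph{reduced} (for $\theta$) if $\det S=F$ and if $S/s$ is entire and nowhere the zero matrix. In this case put
\[
\cL_i=\cO^2\,\chi S/s+\cO^2\,\Delta_i/\chi .
\]
The stalks of $\cO^2/\cO^2(S/s)$ are cyclic, so they have only one submodule of each colength. The function $\Delta_i/\chi^2$ is entire and divides $F/s^2$. Thus $\cL_i/\chi$ is the unique lattice between $\cO^2(S/s)$ and $\cO^2$ with determinant $\Delta_i/\chi^2$.

\begin{lemma}\label{inj}
Let $U\in\cA$ have exponents $\theta$, and let $S=\RH(U)$ be reduced.

{\rm(1)} The lattice of $Y$ is $\cL_0$, and that of $Y_i$, when defined, is $\cL_i$. So $U$ is the only point with exponents $\theta$ and connection matrix $S$.

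{\rm(2)} If $S_1\in\cB_0$ is close to $S$ and $\det S_1=F$, then $S_1=\RH(U_1)$ for a unique $U_1$ with exponents $\theta$, and $U_1\to U$ as $S_1\to S$.
\end{lemma}

\begin{proof}
(1) If $\theta_N=0$, then $U(0)$ is scalar and singular, hence zero. If $\theta_1=\frac12$, then $K=(z+\frac12)\mathbf v$. So $Y/\chi$ is entire by \eqref{diff}, and $(S/s)(Y/\chi)^{-1}$ is entire by \eqref{left}. The same holds for $Y_i$. This identifies the lattices. They determine $Y$, and $Y$ determines $U$.

(2) Consider a point near $U$ whose connection matrix has determinant $F$. Its exponents are close to $\theta$ and lie in the discrete zero set of $F$, so they equal $\theta$. By (1), $U$ is isolated in its fiber of $\RH$. Since $\dim\cA=\dim\cB_0$, the map $\RH$ is open near $U$. Being reduced is an open condition when the determinant is fixed, and (2) follows.
\end{proof}

\section{Invariant subvarieties}

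For $S\in\cB_0$ put $\Phi=b/a$ and $\Theta=\det S/a^2$. Then $d/a=\Theta+\Phi\bar\Phi$.

\begin{definition}
$S$ is \emph{$m$-folded} if $d/a\in\C(X^m)$ and $\Phi\in X^j\C(X^m)$ for some integer $j$.
\end{definition}

This section is devoted to the following result.

\begin{theorem}\label{core}
Let $R$ be a solution of \eqref{spin}. Suppose that its connection matrix is reduced, has $b\ne0$, and is not $m$-folded for any $m\ge2$. Then the coefficients of $U$ have transcendence degree $0$ or $2n$ over every differential field $\cK$.
\end{theorem}

We first compute the nonlinear monodromy. For $j\in\Z$ let
\[
c_j=\sum_{\xi\in\C^*}\Res_{X=\xi}X^{-j}\Phi\,\frac{dX}X .
\]
Thus $\Phi=\sum_{j\le0}c_jX^j$ at $X=\infty$, and $\Phi=-\sum_{j\ge1}c_jX^j$ at $X=0$. Let $\Psi_j$ be the rational function that differs from $X^{-j}\Phi$ by a Laurent polynomial and has the expansions
\[
\Psi_j=\frac{c_j}2+\sum_{l\ge1}c_{j-l}X^{-l}\ \text{ at }\infty,\qquad
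\Psi_j=-\frac{c_j}2-\sum_{l\ge1}c_{j+l}X^{l}\ \text{ at }0 .
\]

A right factor $W$ in Lemma \ref{can}(3) changes $S$ to $\bar W^TSW$. The entry $*$ is determined by the range of powers allowed in the new $b$. Going once counterclockwise around $\tau=0$, we find in this way the transformation
\[
\mu_0(S)=W^TSW,\qquad W=\begin{pmatrix}1&-c_0\\0&1\end{pmatrix}\begin{pmatrix}1&0\\c_0&1\end{pmatrix}=1-\frac{c_0^2}2+c_0\Omega,
\]
where $\Omega=\left(\begin{smallmatrix}-c_0/2&-1\\1&c_0/2\end{smallmatrix}\right)$. Define a vector field $V_0$ on $\cB_0$ by $V_0S=\Omega^TS+S\Omega$. It preserves $c_0$ and $\det S$, and
\begin{equation}\label{V0}
V_0a=b-\bar b-c_0a,\qquad V_0b=d-a .
\end{equation}
Suppose that $c_0=2\sin\vartheta$ with $\vartheta\in(-\frac\pi2,\frac\pi2)$. Then $\Omega^2=-\cos^2\vartheta$ and $W=\exp(2\vartheta\,\Omega/\cos\vartheta)$. So the flow of $V_0/\cos\vartheta$ has period $2\pi$, and $\mu_0$ is this flow at time $2\vartheta$.

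Now pass from $\Sigma_0$ to $\Sigma_j$ through the half-plane $\re\tau<0$, and then replace $b$ by $X^{-j}b$. This is an automorphism of $\cB_0$ which keeps $a$ and $\det S$ and replaces $\Phi$ by $\Psi_j+c_j/2$. Conjugating $\mu_0$ and $V_0$ by it, we get the monodromy $\mu_j$ around $\pi\ii j$ and a vector field $V_j$. They are related to $c_j$ as above. From \eqref{V0} we obtain
\begin{equation}\label{Vj}
V_j\log a=\Psi_j+\bar\Psi_j,\qquad V_j\Psi_j=\Theta-\Psi_j^2+\tfrac14c_j^2-1 .
\end{equation}

In the situation of Theorem \ref{core}, let $I_U$ be the ideal of polynomials on $\cA$, with coefficients in $\overline\cK$, that vanish on the solution $U$. Evaluating the coefficients at $\tau_0$, we get an irreducible complex variety $Z\subset\cA$ containing $U(\tau_0)$. Its dimension is the transcendence degree in question, and all its points have exponents $\theta$. Since $I_U$ is a differential ideal, every solution of \eqref{flow} that starts on $Z$ annihilates $I_U$.

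Let $Z^\circ$ be the set of smooth points of $Z$ at which the connection matrix is reduced and $\RH|_Z$ is an immersion. By Lemma \ref{inj}(1), its complement is a proper closed analytic subset. So $Z^\circ$ is connected and dense.

\begin{lemma}\label{tangent}
If $c_j$ is not constant on $\RH(Z^\circ)$, then $V_j$ is tangent to $\RH(Z^\circ)$.
\end{lemma}

\begin{proof}
Choose $l$ such that $I_U$ is generated in degree at most $l$. Let $\ev(U)$ be the vector of all monomials of degree at most $l$ in the coordinates of $\cA$, and let $h$ be the dimension of the span of $\ev(Z)$. A point belongs to $Z$ if and only if its vector lies in this span. Any $h+1$ solutions starting on $Z$ satisfy
\begin{equation}\label{wedge}
\ev(U_0)\wedge\ev(U_1)\wedge\dots\wedge\ev(U_h)=0
\end{equation}
for $\tau$ near $\tau_0$. This identity does not involve $\cK$, and it persists under analytic continuation.

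A bounded holomorphic function on $Z^\circ$ extends to a smooth compactification, so it is constant. Since $\C\setminus[-1,1]$ is conformally equivalent to a punctured disc, $c_j$ takes a value in $[-1,1]$. Hence $Z^\circ$ contains a piece $\mathcal H$ of real hypersurface on which $dc_j\ne0$ and $c_j=2\sin\vartheta$ with $\vartheta\in(-\frac\pi2,\frac\pi2)$. It remains Zariski dense in $Z$ after countably many levels of $\vartheta$ are removed.

Take $U_0\in\mathcal H$ with $\vartheta_0/\pi$ irrational. We can then choose $U_1,\dots,U_h\in\mathcal H$ successively, so that $\ev(U_1),\dots,\ev(U_h)$ are independent and $\pi,\vartheta_0,\dots,\vartheta_h$ are linearly independent over $\Q$. Put $S_i=\RH(U_i)$, and let $\varepsilon$ be small and real. By Kronecker's theorem there is a sequence of integers $r$ along which
\[
\mu_j^r(S_0)\to\exp(\varepsilon V_j)S_0,\qquad \mu_j^r(S_i)\to S_i\quad(i\ge1).
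\]

By Lemma \ref{inj}(2) we can write $\exp(\varepsilon V_j)S_0=\RH(U_0^\varepsilon)$ and $\mu_j^r(S_i)=\RH(U_i^{(r)})$. Here $U_0^{(r)}\to U_0^\varepsilon$, and $U_i^{(r)}\to U_i$ for $i\ge1$. By Lemma \ref{cont}, the solution through $U_i$ can be continued $r$ times around the loop, up to a time close to $\tau_0$. By Lemma \ref{inj}(1) the result is the solution through $U_i^{(r)}$. So the points $U_i^{(r)}$ satisfy \eqref{wedge}.

In the limit, $\ev(U_0^\varepsilon)$ lies in the span of $\ev(U_1),\dots,\ev(U_h)$. Thus $U_0^\varepsilon\in Z$, and $V_j$ is tangent at $S_0$. The admissible points $U_0$ are dense in $\mathcal H$, and tangency is a holomorphic condition. So it holds on all of $Z^\circ$.
\end{proof}

\begin{proposition}\label{betti}
Let $\mathcal M\subset\cB_0$ be a connected locally closed complex submanifold consisting of matrices reduced for $\theta$. Suppose that $\Phi$ is not constant on $\mathcal M$, and that $V_j$ is tangent to $\mathcal M$ whenever $c_j$ is not constant. Then either $\dim\mathcal M\ge2n$, or there is $m\ge2$ such that all points of $\mathcal M$ are $m$-folded.
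\end{proposition}

\begin{proof}
We may shrink $\mathcal M$. So assume that the distinct roots $\xi$ of $a$ are holomorphic functions with constant multiplicities. A root is \emph{moving} if it is not constant. Put $r_\xi=\Res_\xi\Phi\,dX/X$.

The quantities $c_j$, $dc_j$ and $\Psi_j$ are exponential polynomials in $j$. So is $V_j$. Indeed, $V_ja$ is given by \eqref{Vj}, and $V_j\Phi$ is determined by its polar parts in $\C^*$, which are those of $X^j(\Theta-\Psi_j^2)$.

By the Skolem--Mahler--Lech theorem \cite{L}, the integer zeros of an exponential polynomial over a field of characteristic zero form a finite union of residue classes and a finite set. So there is $Q\ge1$ such that in each class modulo $Q$, either all $c_j$ are constant or only finitely many are. Let $I\ne\emptyset$ be the union of the classes of the second kind. On such a class the normal component of $V_j$ vanishes for almost all $j$, and hence for all $j$. Thus
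\[
V_j\text{ is tangent for }j\in I,\qquad c_j\text{ is constant for }j\notin I .
\]

{\bf Step 1}: \emph{There is a moving root.} Otherwise $a$ and $\Theta$ are constant on $\mathcal M$. Take $j$ with $c_j$ not constant. By \eqref{Vj}, $\Psi_j+\bar\Psi_j=0$ on $\mathcal M$. Applying $V_j$ gives $\Theta+\frac14c_j^2-1=\Psi_j^2$. So $\Theta+c$ is a square in $\C(X)$ for infinitely many numbers $c$, and $\Theta$ is independent of $X$. Then $\Psi_j$ is independent of $X$. Its values at $0$ and $\infty$ give $c_j=0$, a contradiction.

{\bf Step 2}: \emph{A moving root $\xi$ is simple.} We may assume $b(\xi)\bar b(\xi)=F(\xi)\ne0$. So $\Phi$ and $\bar\Phi$ have poles at $\xi$ whose order is the multiplicity of $\xi$. For $j\in I$ the function $V_j\log a$ has only simple poles, and its polar parts are those of $X^{-j}\Phi+X^j\bar\Phi$. If $\xi$ were multiple, the leading terms would cancel, so $\xi^{2j}$ would be the same for all $j\in I$. This gives $\xi^{2Q}=1$, which is impossible. So $\xi$ is simple and $r_\xi r_{1/\xi}\ne0$. Taking residues, we get
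\begin{equation}\label{root}
V_j\log\xi=r_{1/\xi}\,\xi^j-r_\xi\,\xi^{-j}\qquad(j\in I).
\end{equation}

{\bf Step 3}: \emph{$I$ is a single progression.} Fix $j_0\in I$, and let $m$ be the greatest common divisor of $I-j_0$. For a moving root $\xi$, let $\mathcal Z$ be the set of $\zeta$ such that $\zeta^Q=1$ and $\zeta\xi$ is a root on all of $\mathcal M$. Compare \eqref{root} for $\xi$ and $\zeta\xi$, and let $j$ run through a class modulo $Q$. This gives
\[
r_{\zeta\xi}=\zeta^jr_\xi\qquad(\zeta\in\mathcal Z,\ j\in I).
\]
In particular $\zeta^m=1$.

For $j\notin I$, the sequence $l\mapsto c_{j+Ql}$ is the same at all points of $\mathcal M$. So the moving exponential $\xi^{-Ql}$ does not occur in it, that is,
\[
\sum_{\zeta\in\mathcal Z}\zeta^{j_0-j}=0\qquad(j\notin I).
\]
This applies to every $j\not\equiv j_0\pmod m$, so $\mathcal Z$ consists of all $m$-th roots of unity. The sum is not zero for $j\equiv j_0\pmod m$. Hence $I=j_0+m\Z$.

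{\bf Step 4}: \emph{The case $m\ge2$.} Write $\Psi=\Psi_{j_0}=\Psi^++\Psi^-$, where $\Psi^+$ is the average of $\Psi(\zeta X)$ over $\zeta^m=1$. The expansions of $\Psi^-$ involve only the $c_j$ with $j\notin I$. So $\Psi^-$ is constant on $\mathcal M$, and it is regular at the moving roots. By \eqref{Vj}, $\Theta-\Psi^2\in\C(X^m)$.

Write $a=a_0a_1$, where $a_1=\prod(X-\xi)$ is taken over the moving roots. Then $a_0$ is constant on $\mathcal M$, and $a_1\in\C[X^m]$ by Step 3. So $F/a_0^2-(a_1\Psi)^2\in\C(X^m)$. The function $a_1\Psi$ takes the same value at $\xi$ and $\zeta\xi$, and therefore so does $F/a_0^2$. As $\xi$ moves, we conclude that $F/a_0^2\in\C(X^m)$.

Thus $\Theta$ and $\Psi^2$ lie in $\C(X^m)$. Since $\Psi^+\ne0$, also $\Psi\in\C(X^m)$. So $c_j=0$ for $j\not\equiv j_0\pmod m$, and $S$ is $m$-folded.

{\bf Step 5}: \emph{The case $m=1$.} Now all $V_j$ are tangent. Let $\xi$ be a constant root. By \eqref{Vj}, $X^{-j}\Phi+X^j\bar\Phi$ is regular at $\xi$ for all $j$. So $\Phi+\bar\Phi$ and $(X-X^{-1})\Phi$ are regular there, and so is $(X-X^{-1})V_0\Phi$. By \eqref{V0},
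\[
V_0\Phi=d/a-1-\Phi(\Phi+\bar\Phi-c_0).
\]
Hence $(X-X^{-1})S/a$ is regular at $\xi$. The matrix $S$ has no zero outside $\pm1$ and at most simple zeros at $\pm1$, where $a/(X-X^{-1})$ has even order. It follows that $\xi=\pm1$ and that $\xi$ is a simple root.

So $a$ has the simple roots $\pm1$ and $2n$ simple moving roots $\xi_1^{\pm1},\dots,\xi_n^{\pm1}$. We have
\[
\Psi_j=\sum_\xi r_\xi\,\xi^{-j}\frac{X+\xi}{2(X-\xi)},\qquad
V_jr_\xi=\Res_\xi X^j(\Theta-\Psi_j^2)\frac{dX}X .
\]
In the coordinate $\log(X/\xi)$, the double pole of $\Theta-\Psi_j^2$ has coefficient $r_\xi r_{1/\xi}-r_\xi^2\xi^{-2j}$. A factor $j$ arises only from the derivative of $X^j$. So for a moving root
\[
V_j\log r_\xi=j\,(r_{1/\xi}\,\xi^j-r_\xi\,\xi^{-j})+(\text{a combination of pure exponentials in }j).
\]
Suppose that $\sum_i(x_i\,d\log\xi_i+y_i\,d\log r_{\xi_i})$ annihilates every $V_j$ at some point. The coefficient of $j\xi_i^j$ gives $y_i=0$. Then \eqref{root} gives $x_i=0$. Hence the $V_j$ span at least $2n$ dimensions.
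\end{proof}

\begin{proof}[Proof of Theorem \ref{core}]
We have $\dim Z\le2n$, because $U$ is a polynomial in the $R_i$. Suppose that $b/a$ is not constant on $Z^\circ$. By Lemma \ref{tangent}, Proposition \ref{betti} applies to a small piece of $\RH(Z^\circ)$. Being $m$-folded is a closed analytic condition. If it held on this piece, it would hold on all of $Z$, including $U(\tau_0)$. So $\dim Z=2n$.

The substitution $S\mapsto\sigma_1S\sigma_1$, $\tau\mapsto-\tau$ exchanges the two rules of Lemma \ref{can}(3), and maps $\cB_j$ to $\cB_{-j-1}$. So the same argument applies to $\bar b/d$, with loops that pass through $\re\tau>0$. The notion of an $m$-folded matrix is unchanged.

Finally suppose that both $b/a$ and $\bar b/d$ are constant on $Z$. Since $b\ne0$ and $\det S$ is fixed, $S$ is constant. So $\dim Z=0$.
\end{proof}

\section{Folding transformations}

The next proposition does two things. With $\omega=1$ it removes scalar factors from a connection matrix. With $\omega=m$ or $\omega=1/m$ it gives the folding transformations.

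\begin{proposition}\label{real}
Let $\check R$ be a solution of a system \eqref{spin} of any order, with data $\check\theta,\check\tau,\check U,\check Y,\check S$. Let $S\in\cB_0$ be reduced for $\theta$, with $b\ne0$. Suppose that
\[
S(z)=\lambda(z)\,D^{-1}\check S(z/\omega)D,\qquad D=e^{-\pi\ii jz\sigma_3/\omega},
\]
where $\omega>0$ is rational, $j\in\Z$, and $\lambda$ is a scalar meromorphic function. Suppose also that $\tau=(\check\tau-\pi\ii j)/\omega$ lies in $\Sigma_0$.

Then, after possibly replacing $\theta_1$ by $1-\theta_1$ and $\theta_N$ by $-\theta_N$, there is a solution $R$ of \eqref{spin} with exponents $\theta$ and connection matrix $S$. It satisfies
\[
Y_i(z)=G_i(z)\,f(z)\,\check Y(z/\omega)D .
\]
Here $f$ is a scalar meromorphic function independent of $\tau$, whose zeros and poles lie in $\Q(\theta,\check\theta)$. The $G_i$ are rational in $z$, and $G_0(\infty)=1$. The coefficients of $G_i$ and the entries of $R_i$ lie in $\cK_1=\overline{\Q(\theta,\check\theta,t)}(\check U)$.
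\end{proposition}

\begin{proof}
Functions with a check are evaluated at $z/\omega$.

{\bf Step 1}: \emph{The scalar $f$.} By Stirling's formula, $\Delta_0=\gamma^2(1+O(1/z))$ in the right sector and $F/\Delta_0=(g/\gamma)^2(1+O(1/z))$ in the left sector. The same holds with checks, and $F=\lambda^2\check F$. So $\Delta_0/\check\Delta_0$ has the square roots
\[
\frac{\gamma}{\check\gamma}\,(1+O(1/z))\ \text{ on the right},\qquad
\frac{\lambda\check g}{g}\,\frac{\gamma}{\check\gamma}\,(1+O(1/z))\ \text{ on the left}.
\]
They agree on both overlaps, because $\lambda=a/\check a$ and so $\lambda\check g/g\to1$ there. This defines a meromorphic function for large $|z|$.

Write it as the product of a meromorphic function on $\C$ with the same divisor, a power of $z$, and the exponential of a Laurent series. Discard the negative powers of this series. We get a meromorphic function $f$ on $\C$ such that $\Upsilon=f\check YD$ is normalized for $S$.

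{\bf Step 2}: \emph{Vector bundles.} For large $|z|$ the lattice of $\Upsilon$ is $\cL_i$. Indeed, both equal $\cO^2$ on the right and $\cO^2S$ on the left. Extend $\cL_i$ to a vector bundle $\mathcal V_i$ on $\mathbb P^1$ by taking the rows of $z^{-i}\Upsilon$ as a basis at $\infty$. The section $\Delta_i$ trivializes $\det\mathcal V_i$, so $\mathcal V_i$ has degree $0$.

The lattice $\cL_i\Upsilon^{-1}$ is a sum of scalar multiples of the lattices of $\check Y^{-1}$ and $\check S\check Y^{-1}$. Near a given value of $y=z/\omega$, and for large $l$, these two are the lattices of
\[
\{\check A(y)\check A(y+1)\cdots\check A(y+l)\}^{-1}\quad\text{and}\quad\check A(y-l)\cdots\check A(y-1).
\]
The scalars have their zeros and poles in $\Q(\theta,\check\theta)$. So $\mathcal V_i$ is defined over $\cK_1$.

{\bf Step 3}: \emph{$\mathcal V_i$ is trivial over $\cK_1$.} Otherwise it is $\cO(l)\oplus\cO(-l)$ with $l\ge1$. Let $\varphi=v(z)\Upsilon$ be a section that vanishes to order $l$ at $\infty$, where $v$ is a rational row vector. The lattice $\cL_i$ is independent of $\tau$, and $\Upsilon'\Upsilon^{-1}$ has degree one in $z$. So $\varphi'$ is again a global section, and hence a scalar multiple of $\varphi$. Thus the directions of the rows $\varphi$ and $\varphi S^{-1}$ are independent of $\tau$.

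Suppose that the first entry of the leading coefficient of $v$ is nonzero. Then $\varphi_2/\varphi_1=O(e^{-2\tau z})$ in the right sector, uniformly for $\tau$ in a disc about $\tau_0$. So $e^{2\tau_0z}\varphi_2/\varphi_1$ decays exponentially in a sector of opening greater than $\pi$. By the Phragm\'en--Lindel\"of principle, $\varphi_2=0$. The same argument in the left sector shows that the second entry of $\varphi S^{-1}$ is zero. Hence $b=0$, a contradiction. If the second entry of the leading coefficient is nonzero, we get $\bar b=0$ in the same way.

So there are rational matrices $G_i=z^{-i}(1+O(1/z))$ over $\cK_1$ such that $Y_i=G_i\Upsilon$ has lattice $\cL_i$. By Liouville's theorem, $\det Y_i=\ii\Delta_i$.

{\bf Step 4}: \emph{The factors.} Define $L_i=Y_{i-1}Y_i^{-1}$. Define $K$ by \eqref{S} with $Y=Y_0$, and put
\[
M=(-1)^n\kappa\,Y_n(z)S^{-1}Y_n(-z)^TJ .
\]
Since $\cL_{i-1}\subset\cL_i$, the matrix $L_i$ is entire. It is $z+O(1)$ and has determinant $(z-\theta_{2i})(z-\theta_{2i+1})$. So $L_i=z-e_i-R_i$, with $R_i$ traceless and $R_i^2=\alpha_{2i}^2/4$.

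The symmetry of $S$ gives \eqref{sym} for $K$ and $M$. The reflection formula gives $\det K=-(z+\theta_1)(z+1-\theta_1)$ and $\det M=\theta_N^2-z^2$. To see that $K$ and $M$ are entire, write locally $S/s=W_1\diag(1,*)W_2$ with $W_1,W_2$ invertible. By the uniqueness of intermediate lattices, $(Y_i/\chi)(z)$ and $(Y_i/\chi)(z+1)$ have the form $\diag(1,*)W_2$ up to invertible left factors. Likewise $(Y_i/\chi)(-z)^T$ has the form $W_1\diag(1,*)$ up to an invertible right factor. Hence $K/(z+\frac12)^{\epsilon'}$ and $M/z^\epsilon$ are locally equivalent to matrices $\diag(1,*)$. Their determinants are polynomials, so they are entire.

The normalization gives $K=z\mathbf v+O(1)$ and $M=z\mathbf u+O(1)$ in the left sector. By \eqref{sym} the same holds in the right sector. So $K$ and $M$ have degree one, and \eqref{sym} and the determinants give
\[
K=(z+\tfrac12)\mathbf v\pm(\tfrac12-\theta_1),\qquad M=z\mathbf u\pm\theta_N .
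\]
We adjust $\theta_1$ and $\theta_N$ according to these signs. This does not change the $\Delta_i$.

By construction $U=\kappa Y_0(z)S^{-1}Y_0(-z)^TJ$. So $Y_0$ is the solution of \eqref{diff} given by Lemma \ref{can}, and its connection matrix is $S$. The matrix $B_i=Y_i'Y_i^{-1}$ is entire because $\cL_i$ is constant. Expanding it at $\infty$ gives $B_i=z\sigma_3+C_i$ with $C_i$ off-diagonal. Differentiating the definitions of $L_i,M,K$ yields the identities of Proposition \ref{lax}. So $R$ solves \eqref{spin}.
\end{proof}

\begin{lemma}\label{finite}
Suppose that $\theta$ lies on no mirror. At a given $\tau$, only finitely many tuples $(R_i)$ have a given connection matrix.
\end{lemma}

\begin{proof}
Write $A=A_1\cdots A_N$, where the factors are $L_1,\dots,L_n,M,\hat L_n,\dots,\hat L_1,K$. Put $Y_j=A_{j+1}\cdots A_NY(z+1)$ for $0\le j<N$, which extends the earlier notation. By \eqref{sym} and \eqref{S},
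\begin{equation}\label{dual}
S=\pm\kappa\,Y_{N-1-j}(-z)^TJ\,Y_j(z).
\end{equation}
At each point, the lattices of the matrices $Y_j(z+l)$, $l\in\Z$, form a chain between $\cO^2S$ and $\cO^2$. Their determinants depend only on $\theta$. These lattices determine the $Y_i$, and hence the $R_i$.

Off the mirrors the zeros of $F$ are simple, except for possible double zeros at points $z_0\in\frac12\Z$. So only the members of colength one at such a point are undetermined. They all coincide, and are given by the common kernel $\C\mathbf e$ of the corresponding matrices.

The matrix $S(z_0)$ is skew-symmetric and singular, hence zero. Its derivative in $z$ is symmetric and nondegenerate. If $Y_j$ has colength one at $z_0$, then $Y_{N-1-j}$ has colength one at $-z_0\in z_0+\Z$. By \eqref{dual}, $\mathbf e^TS\mathbf e=O((z-z_0)^2)$. So $\C\mathbf e$ is one of two isotropic lines. There is one such choice for $\Z$ and one for $\frac12+\Z$.
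\end{proof}

\begin{proposition}\label{back}
Let $x$ be a solution of \eqref{sys} with connection matrix $S$. Let $\Upsilon(z,\tau)$ be normalized for $S$, locally uniformly in $\tau$. Suppose that $\Upsilon'\Upsilon^{-1}$ is a polynomial and $\Upsilon(z)\Upsilon(z+1)^{-1}$ is a rational function of $z$, both with coefficients in a differential field $\cK$. Then $x$ is linear over $\cK$. If $\theta$ lies on no mirror, then $x$ is algebraic over $\cK$.
\end{proposition}

\begin{proof}
The matrix $G_i=Y_i\Upsilon^{-1}$ is rational. It is the only matrix of the form $z^{-i}(1+O(1/z))$ whose rows lie in $\cO^2Y_i\Upsilon^{-1}$. The lattice $\cO^2Y_i$ is independent of $\tau$. So $G_i$ is found by linear algebra from constants and from finitely many Laurent coefficients of $\Upsilon$ at fixed points. These coefficients satisfy a linear differential system over $\cK$. Hence $L_i=G_{i-1}G_i^{-1}$ is linear over $\cK$.

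If $R_i\ne0$, then $(q_i,p_i)$ is algebraic over $\cK_0(R_i)$. If $R_i=0$, then $p_i=0$ and $q_i$ satisfies a Riccati equation over $\cK_0(R)$. This proves the first assertion.

Now let $\theta$ lie on no mirror, so that all $R_i\ne0$. Take the locus of $(R,G_0)$ over $\overline\cK$ and evaluate it at $\tau_0$. Each of its points satisfies
\[
A(z)G_0(z+1)=G_0(z)\,\Upsilon(z)\Upsilon(z+1)^{-1}.
\]
So $G_0\Upsilon$ is the solution of Lemma \ref{can} for that point. It is normalized both for $S$ and for its own connection matrix $S_1$. The periodic matrix $S_1S^{-1}$ is then $E^{-1}(1+O(1/z))E$ in the left sector, so it equals $1$ by Lemma \ref{fourier} below. By Lemma \ref{finite}, $R$ takes finitely many values on the locus. So $x$ is algebraic over $\cK$.
\end{proof}

\section{Proof of Theorems \ref{A}, \ref{B} and \ref{C}}

We use the following construction twice. Let $\Phi$ and $\eta=\bar\eta$ be rational functions of $X$, with $\Phi(\infty)$ finite, $\Phi(0)=0$ and $\eta(\infty)=1$. Let $a=-\bar a$ be the monic Laurent polynomial of least degree for which
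\begin{equation}\label{min}
a\begin{pmatrix}1&\Phi\\ \bar\Phi&\eta\end{pmatrix}
\end{equation}
has no pole in $\C^*$. If $a$ has degree $k+1$, this matrix belongs to the space $\cB_0$ for order $2k$. It is not divisible by any $X+X^{-1}-c$. So it has no zero outside $X=\pm1$, and at most simple zeros there. At $X=\pm1$ it is skew-symmetric, so it vanishes if and only if its determinant does.

Choose exponents for this determinant, taking the last one to be $0$ if $X=1$ is a root, and the first one to be $\frac12$ if $X=-1$ is a root. Then \eqref{min} is reduced.

\begin{proof}[Proof of Theorems \ref{A} and \ref{B}]
Let $S$ be the connection matrix of $x$.

Suppose first that $b=0$, so that $ad=F$. Write $a=(X-X^{-1})\prod_{l=1}^n(X+X^{-1}-2\cos2\pi\rho_l)$, where the $\rho_l$ are among the $\theta_j$. Put
\[
\gamma_a^{-1}=\Gamma(z)\Gamma(z+\tfrac12)\prod_l\Gamma(z+\rho_l)\Gamma(z-\rho_l),
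\]
and define $\gamma_d$ in the same way. Then $\Upsilon=\diag(\gamma_a,\gamma_d)E$ satisfies the hypotheses of Proposition \ref{back} with $\cK=\cK_0$. So $x$ is linear over $\cK_0$, and it is algebraic off the mirrors.

Now suppose that $b\ne0$. Then $\Phi$ has at least one and at most $N$ poles in $\C^*$. So there is a largest $m\ge1$ for which $S$ is $m$-folded. Choose $j$ with $-m<j\le0$ and write
\[
\Phi=X^j\tilde\Phi(X^m),\qquad d/a=\tilde\eta(X^m).
\]
Then $\tilde\Phi(\infty)$ is finite and $\tilde\Phi(0)=0$. Let $\tilde S$ be the matrix \eqref{min} for $\tilde\Phi,\tilde\eta$, with order $2k$ and exponents $\tilde\theta$. It is reduced and has $\tilde b\ne0$. By the maximality of $m$, it is not $m'$-folded for any $m'\ge2$. Since $\tilde S/\tilde s$ has no zero,
\begin{equation}\label{pull}
S(z)=\lambda(z)\,D\,(\tilde S/\tilde s)(mz)\,D^{-1},\qquad D=e^{-\pi\ii jz\sigma_3},
\end{equation}
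with $\lambda$ entire. Taking determinants, we see that the $\tilde\theta_l$ lie in $\Q(\theta)$.

Put $\tilde\tau=(\tau-\pi\ii j)/m\in\Sigma_0$, so that $2t-1=(-1)^jT_m(2\tilde t-1)$. Proposition \ref{real} with $\omega=m$ gives a solution $\tilde R$ over $\cK_0(x)$ with connection matrix $\tilde S$. The matrix $\Upsilon=f(mz)^{-1}\tilde Y(mz)D^{-1}$ is normalized for $S$, and
\[
\Upsilon'\Upsilon^{-1}=\frac{\tilde B(mz)}m,\qquad
\Upsilon(z)\Upsilon(z+1)^{-1}=\pm\frac{f(mz+m)}{f(mz)}\tilde A(mz)\cdots\tilde A(mz+m-1).
\]
The scalar factor is rational, because $Y\Upsilon^{-1}$ is. Its zeros and poles lie in $\Q(\theta)$, and its leading coefficient is a power of $m$ up to sign. By Proposition \ref{back}, $x$ is linear over $\cK_0(\tilde U)$, and it is algebraic over this field off the mirrors.

If $\tilde U$ is algebraic over $\cK_0$, we are in case (a), and off the mirrors $x$ is algebraic. Otherwise $k\ge1$, and by Theorem \ref{core} the transcendence degree of $\tilde U$ over $\cK_0$ is $2k$. So the $\tilde R_i$ are independent generic points of their quadrics. They come from a solution $\tilde x$ of \eqref{sys}, which is algebraic over $\cK_0(\tilde U)$. By Theorem \ref{core}, $\tilde x$ is irreducible.

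It remains to compare $k$ with $n$. Write $a=(X-X^{-1})\,p$, and define $\tilde p$ from $\tilde a$ in the same way. By \eqref{pull},
\begin{equation}\label{quot}
\frac{p(z)}{\tilde p(mz)}=\frac{\lambda(z)\sin2\pi mz}{\tilde s(mz)\sin2\pi z}.
\end{equation}
This function is even and periodic, so it has even order at the points of $\frac12\Z$. It has at most simple poles there and no others. Hence it is a polynomial in $X+X^{-1}$, of degree $n-mk\ge0$. This proves Theorem \ref{A}.

Off the mirrors, $F=\lambda^2\,(\tilde F/\tilde s^2)(mz)$ has simple zeros on $\cE$, at most double zeros on $\frac12\Z$, and no others. So $\lambda$ has only simple zeros, all in $\frac12\Z$. The zeros of \eqref{quot} are therefore simple and lie in $\frac1{2m}\Z\setminus\frac12\Z$. Thus $n-mk\le m-1$, that is, $k=\lfloor n/m\rfloor$.

At a zero of $F$ in $\frac12\Z$ the matrix $S$ vanishes, and hence so does $\lambda$. So the zeros of $(\tilde F/\tilde s^2)(mz)$ are exactly the points of $\cE$, and they are simple. Since $\tilde F/\tilde s^2$ is even and periodic, $(\mathrm F_m)$ follows. This proves Theorem \ref{B}.
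\end{proof}

\begin{proof}[Proof of Corollary \ref{D}]
A solution as in (1) has transcendence degree $2n$ over $\cK_0$. So $m=1$ in Theorem \ref{B}, and the solution is irreducible.

The generic point of an irreducible invariant subvariety is a solution in an abstract differential field. By Seidenberg's theorem and Theorem \ref{B}, the dimension of the subvariety is $0$, or is $2\lfloor n/m\rfloor$ with $m\le n$ satisfying $(\mathrm F_m)$. This proves (2) and excludes invariant divisors. The level sets of a rational first integral would be invariant divisors.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Arrange that $\theta_N=0$ if some exponent lies in $\Z$, and that $\theta_1=\frac12$ if some exponent lies in $\frac12+\Z$. Let $\tilde\theta$ consist of representatives of $m\cE$ modulo signs and integers. Add a last exponent $0$ if $\theta_N=0$. Add a first exponent $\frac12$ if this is needed to make the total number even, say $2k+2$.

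By $(\mathrm F_m)$, $\tilde\theta$ lies on no mirror, and
\[
2n+2-\epsilon-\epsilon'=m(2k+2-\epsilon-\tilde\epsilon').
\]
Checking the possible values of $\epsilon,\epsilon',\tilde\epsilon'$ gives $0\le n-mk<m$. So $k=\lfloor n/m\rfloor\ge1$.

By Corollary \ref{D}(1) there is an irreducible solution $\tilde x$ with exponents $\tilde\theta$, based at a point with $0<\im\tilde\tau<\pi/m$. Its connection matrix $\tilde S$ has $\tilde b\ne0$, since $\tilde x$ is not algebraic. It is reduced, since $\tilde F/\tilde s^2$ has simple zeros.

Let $S$ be the matrix \eqref{min} proportional to $\tilde S(mz)$. Then \eqref{pull} holds with $j=0$, and $\lambda$ has only simple zeros, all in $\frac12\Z$. The function $\lambda(z)/\tilde s(mz)$ is even, so $\lambda(0)=0$ if and only if $\theta_N=0$. Thus $\det S$ and $F$ can differ only by the factor $X+X^{-1}+2$. Both have even degree in $X+X^{-1}$, so they are equal. Hence $S$ is reduced for $\theta$.

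Proposition \ref{real} with $\omega=1/m$ gives a solution $R$ over $\cK_0(\tilde x)$ with connection matrix $S$. Applying it to $R$ with $\omega=m$ returns the same $\tilde Y_i$, by Lemma \ref{inj}(1). So $R$ and $\tilde x$ are algebraic over each other.

Finally, return to the original gauge of Section 3. If the lower left entry of $R_i$ is nonzero, then $R_i$ comes from a pair $(q_i,p_i)$. If it is zero, the same is true after possibly exchanging $\theta_{2i}$ and $\theta_{2i+1}$, because $\alpha_{2i}\ne0$. We obtain a solution of \eqref{sys} of transcendence degree $2k$ over $\C(t)$.
\end{proof}

\section{Appendix}

The first lemma of this appendix gives all the uniqueness statements that we used.

\begin{lemma}\label{fourier}
Let $\tau\notin\pi\ii\Z$, and let $W$ be a periodic meromorphic matrix. Suppose that $W=E^{-1}\Pi E$ for large $|z|$ in a sector $|\arg z|\le\beta$, where $\Pi$ is bounded and its diagonal tends to $0$.

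{\rm(1)} If $\beta>\frac\pi2$, then $W=0$. The same holds for a left sector.

{\rm(2)} If $\beta=\frac\pi2-\delta>0$, then the diagonal of $W$ is zero. Moreover $X^j$ can occur in $W_{12}$ only if $|\arg(\pi\ii j-\tau)|\le\delta$, and $X^{-j}$ can occur in $W_{21}$ only if $|\arg(\tau-\pi\ii j)|\le\delta$.
\end{lemma}

\begin{proof}
By periodicity $W$ is entire. Compute its Fourier coefficients on a segment $[z_0,z_0+1]$. The coefficient of $X^j$ in $W_{12}$ is $O(e^{-2(\tau-\pi\ii j)z_0})$, and that of $X^{-j}$ in $W_{21}$ is $O(e^{2(\tau-\pi\ii j)z_0})$. Let $z_0\to\infty$ in a direction of decay whenever the sector contains one. For the diagonal, use the real direction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{can}]
This is the usual Borel--Laplace construction of Birkhoff's solutions. Put $Y=\gamma\psi E$. Then \eqref{diff} becomes $\psi(z)\Lambda=\hat A(z)\psi(z+1)$. Write
\[
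\hat A=\Lambda+\int e^{-\zeta z}\mathsf A(\zeta)\,d\zeta,\qquad \psi=1+\int e^{-\zeta z}\varphi(\zeta)\,d\zeta,
\]
where we integrate along a ray from $0$ with $|\arg\zeta|<\frac\pi2$. The matrix $\mathsf A$ is entire of exponential type, and its diagonal vanishes at $0$. We must solve
\[
\varphi\Lambda-e^{-\zeta}\Lambda\varphi=\mathsf A+\mathsf A*(e^{-\zeta}\varphi).
\]

Suppose that the ray avoids $\pm2\tau+2\pi\ii\Z$. The left side multiplies the off-diagonal entries of $\varphi$ by functions bounded away from zero. It multiplies the diagonal entries by functions of size $\min(1,|\zeta|)$. Divide by these multipliers, and use the norm $\sup e^{-c|\zeta|}|\varphi|$ with $c$ large. The block of the integral operator that maps off-diagonal entries to diagonal entries has norm $O(1)$. All other blocks have norm $O(1/c)$. So the square of the operator is a contraction.

We get a solution with $\psi=1+O(1/z)$ in closed subsectors of the half-plane $\re(\zeta z)>0$. It is holomorphic in the data, and $Y$ extends to an entire function by \eqref{diff}.

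For $\tau\in\Sigma_j$, take two rays slightly above and slightly below the positive axis. The two solutions agree by Lemma \ref{fourier}(2), which gives the estimate in the right sector. Uniqueness follows from Lemma \ref{fourier}(1). This proves (1).

Near a point $\tau\ne\pi\ii j$ of the line $\im\tau=\pi j$, exactly one singular point is close to the positive axis. Two fixed rays, one on each side of it, give the continuations of $Y$ from the two strips. Lemma \ref{fourier}(2) then gives (3).

Finally, $Y^{-1}(Y'-BY)$ is periodic. Writing $B=z\sigma_3+C$, it equals
\[
E^{-1}\psi^{-1}(\psi'+z[\psi,\sigma_3]-C\psi)E .
\]
Since $[\psi,\sigma_3]$ and $C$ are off-diagonal, Lemma \ref{fourier}(1) gives (2).
\end{proof}

\begin{proof}[Proof of Lemma \ref{cont}]
We use Malgrange's theorem \cite{Mal}: every local solution of the Schlesinger equations, with arbitrary residues, extends meromorphically to the universal cover of the configuration space of the poles. The reduction to this theorem is a form of Harnad's duality \cite{H}.

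Write $\Lambda=\diag(t_1,t_2)$ and $G=\hat A\Lambda^{-1}=1+G_1/z+\cdots$. Then
\begin{equation}\label{G}
G'=(z\sigma_3+C)G-G(z\sigma_3+\Lambda C\Lambda^{-1}),
\end{equation}
where the off-diagonal matrix $C$ is determined by $\Lambda C\Lambda^{-1}-C=[\sigma_3,G_1]$.

At $\tau_0$ write $G=1+\mathsf C(z-\mathsf N)^{-1}\mathsf B$, with a square matrix $\mathsf N$. Let $\mathsf b_1,\mathsf b_2$ be the columns of $\mathsf B$, let $\mathsf c_1,\mathsf c_2$ be the rows of $\mathsf C$, and put $\mathsf R_l=\mathsf b_l\mathsf c_l$. Keep $\mathsf N$ fixed and solve
\begin{gather*}
\mathsf c_l'=\mathsf c_l\mathsf W_l,\qquad \mathsf b_l'=-\mathsf W_l\mathsf b_l,\\
\mathsf W_1=\mathsf N+\frac{2t_2}{t_1-t_2}\mathsf R_2,\qquad
\mathsf W_2=-\mathsf N+\frac{2t_1}{t_1-t_2}\mathsf R_1 .
\end{gather*}
These equations can be written as $\mathsf C'=\sigma_3\mathsf C\mathsf N+C\mathsf C$ and $\mathsf B'=-\mathsf N\mathsf B\sigma_3-\mathsf B\Lambda C\Lambda^{-1}$, with $G_1=\mathsf{CB}$. So $1+\mathsf C(z-\mathsf N)^{-1}\mathsf B$ solves \eqref{G}, and it equals $G$.

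The equations $\mathsf R_l'=[\mathsf R_l,\mathsf W_l]$ are the Schlesinger equations for the residues $\mathsf N-\mathsf R_1-\mathsf R_2,\ \mathsf R_1,\ \mathsf R_2$ at the points $0,\ t_1=e^{-\tau},\ t_2=e^\tau$. So the $\mathsf R_l$ are meromorphic on the universal cover of $\C\setminus\pi\ii\Z$. The vectors $\mathsf b_l,\mathsf c_l$ satisfy linear equations, so they continue along every path that avoids the poles. The same then holds for $G$ and $U$.
\end{proof}

\end{document}
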